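\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{frontmatter}

\title{Community structure from local frequency adaptation, with optimal accuracy and in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study community detection by nonidentical oscillators that interact only with their neighbors. Oscillators extrapolate the tail of their own synchronization transient back to time zero, and the frequencies so obtained are corrected in two local sweeps. The mechanism is not given the number, sizes or link probabilities of the communities. For general block models with $N$ nodes and mean degree of order $d\to\infty$, $d=O(\log N)$, we prove that it attains the optimal error exponent. In particular, the final frequency vector gives the communities exactly, down to the information-theoretic threshold. This takes $(1+o(1))\log N/\log d$ rounds, with one number broadcast per node and round. We also prove that this time is sharp: on symmetric block models, no local procedure beats random guessing in $(1-\varepsilon)\log N/\log d$ rounds. With twice the optimal number of rounds, exact recovery costs a constant number of operations per edge.
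\end{abstract}

\end{frontmatter}

\section{Introduction}

The way in which coupled oscillators approach synchrony reflects the modules of the network that connects them \cite{ADP}, and this can be used to detect communities \cite{BILPR}. Moujahid, d'Anjou and Cases \cite{MAC} let nonidentical R\"ossler oscillators synchronize partially, and then repeatedly replaced each frequency by a median over trusted neighbors. In their simulations the resulting frequency vector displayed the communities. They estimated the cost at $O(N^2)$, selected the number of communities by maximizing modularity, and gave no guarantee of success.

Since then, the limits of community detection have been determined for the stochastic block model. Abbe and Sandon found the threshold for exact recovery \cite{AS1} and reached it without knowing the parameters \cite{AS2}. Yun and Prouti\`ere found the optimal error exponent \cite{YP}, which the algorithm of Ariu, Prouti\`ere and Yun attains in $O(N\log^3N)$ operations \cite{APY}. For two equal communities, Wang, Zhou and So reach the threshold in $O(N\log^2N/\log\log N)$ operations \cite{WZS}. All these algorithms are centralized.

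Less is known when nodes communicate only with their neighbors. The closest work is that of Becchetti et al.\ \cite{BCNPT}. Their averaging dynamics classifies most nodes of a block model with two equal communities in $O(\log N)$ rounds, and is exact on regular variants of the model. Label propagation has been analyzed on dense graphs \cite{KPS}. A random walk method succeeds in polylogarithmically many rounds when links between communities are asymptotically rarer than links inside them \cite{FMP}. Saturated opinion dynamics have also been used recently \cite{RNP}. On the negative side, $o(\log N)$ rounds do not suffice at bounded degree \cite{KMS}. The usual coupling with a tree, which underlies such bounds, stops at radius $\frac12\log N/\log d$, where neighborhoods start to overlap \cite{Abbe}.

This work addresses two aspects of the problem. The first is accuracy. We give a local frequency adaptation that is as accurate as the best centralized method, for an unknown number of communities, equal or unequal, assortative or not. The second is time. The mechanism needs $(1+o(1))\log N/\log d$ rounds, which is the typical distance between two nodes, and we show that the constant 1 cannot be lowered. To our knowledge, neither the upper nor the lower bound on the time was known. A second setting of the mechanism reduces the cost of exact recovery with unknown parameters to $O(N\log N)$, the order of the number of edges.

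We keep the architecture of \cite{MAC}: random natural frequencies, a synchronization stage, and an adaptation stage that uses medians. We change the rules, and we use phase oscillators because chaos is not needed. Several ingredients are borrowed. That a node can read spectral information from its own time series was shown in \cite{SSB,ZKS}, and backward linear prediction is a classical tool for damped signals \cite{KT}. Clustering by filtered random signals appears in \cite{TPGV}, clustering a sample of the nodes first in \cite{YLP}, and the final likelihood test is the degree profiling of \cite{AS1}. The main new steps are an extrapolation that restores all community modes at once, whatever their eigenvalues, and a variance bound that remains valid when neighborhoods overlap.

Section 2 introduces the dynamics and Section 3 the adaptive mechanism. Section 4 describes the networks considered. Section 5 states and proves the results, and Section 6 concludes.

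\section{Network dynamics}

Let $G$ be a graph on $N$ nodes. Time is discrete, and in each \emph{round} a node may broadcast one number to its neighbors. The nodes know $N$ and a number $d$ of the order of the mean degree. For exact recovery we take $d=\log N$, so that only $N$ is needed. Fix any sequence $\alpha\to0$ with $\alpha d\to\infty$, for instance $\alpha=1/\log d$, and put
\begin{equation}\label{schedule}
\begin{gathered}
n=\alpha N,\qquad D=\alpha d,\qquad L=\lceil\log D\rceil,\\
T=\Big\lceil\frac{\log N}{\log(D/L^8)}\Big\rceil,\qquad \eta=N^{-1/2}L^{-2T}.
\end{gathered}
\end{equation}
None of these quantities depends on the community structure.

Each node joins the \emph{core} independently with probability $\alpha$. The other nodes form the \emph{periphery}. Let $A$ be the adjacency matrix of the core and $k_i$ the degree of $i$ in the core. Core node $i$ carries an oscillator with natural frequency
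\[
\omega_i=\omega_0+\gamma_i\xi_i/N,\qquad \gamma_i=(1+k_i/D)^{-1/2},
\]
where the $\xi_i$ are independent and uniform on $[-1,1]$. The phases start at $\theta_i(0)=0$ and follow a Kuramoto map pinned to the carrier $\omega_0t$:
\begin{equation}\label{dyn}
\theta_i(t+1)=\theta_i+\omega_i+\frac{1}{k_i+D}\Big[\sum_jA_{ij}\sin(\theta_j-\theta_i)+D\sin(\omega_0t-\theta_i)\Big].
\end{equation}
The phases on the right are taken at time $t$. The map is run for $T+2L$ rounds, and each oscillator records its rescaled instantaneous frequency
\[
x_i(t)=N\,[\theta_i(t+1)-\theta_i(t)-\omega_0].
\]

\section{The adaptive mechanism}

By time $T$, only a few slow modes survive in $x_i(t)$. They carry the communities, but they have decayed at different and unknown rates. The first step undoes this decay, and the other two correct the remaining errors. Medians are lower medians.

\medskip\noindent\emph{Step 1: backward extrapolation.} Each core oscillator finds the vector $\hat\beta\in\mathbb R^L$ that minimizes
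\begin{equation}\label{fit}
J(\beta)=\frac1L\sum_{t=T}^{T+L-1}\Big(x_i(t)-\sum_{j=1}^L\beta_jx_i(t+j)\Big)^2+\eta^2\|\beta\|_2^2 .
\end{equation}
It sets $\hat s_i(t)=x_i(t)$ for $T\le t<T+L$, and computes
\[
\hat s_i(t)=\sum_{j=1}^L\hat\beta_j\hat s_i(t+j),\qquad t=T-1,\dots,0 .
\]
Its \emph{tone} is the multiple of $1/L$ in $[-L,L]$ nearest to $\sqrt n\,\hat s_i(0)$. This step needs no communication.

\medskip\noindent\emph{Step 2: local tables.} Core node $i$ broadcasts its tone, and then the number $h_i(f)$ of its core neighbors with tone $f$, for each $f$. Its \emph{list} consists of the tones with $h_i(f)\ge D/L$. For $f,f'$ in the list, its \emph{table} has the entry
\[
\hat\mu(f,f')=D^{-1}\operatorname{median}\{h_j(f'):\ j\text{ is a core neighbor of $i$ with tone }f\}.
\]
If one row sum of the table is below all the others by more than $1/L$, the node renames the tone of that row as the default tone $\star=L+1$. The renaming applies to its list, its table and its own tone. This convention will let nodes with few or no neighbors join the community of lowest degree.

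\medskip\noindent\emph{Step 3: two sweeps.} In a sweep at scale $m$, a node receives the tones, lists and tables of some neighbors, called its \emph{informants}. If it has at most $3m/\sqrt L$ informants, it takes the tone $\star$ and the empty list. Otherwise it adopts the list held by more than half of them, and the entrywise median $\hat\mu$ of the tables of those who hold that list. It counts the number $h(f')$ of informants with each listed tone $f'$, and takes the listed tone $f$ that maximizes
\begin{equation}\label{score}
\sum_{f'}\big[h(f')\log\hat\mu(f,f')-m\,\hat\mu(f,f')\big].
\end{equation}
If any of these operations is undefined, it takes $\star$ and the empty list.

In the first sweep, each peripheral node uses its core neighbors as informants, with $m=D$. In the second, every node uses its peripheral neighbors, with $m=d$. A node that ends with tone $f$ takes the characteristic frequency $\omega_0+f/(N\sqrt n)$. The detected communities are the level sets of this frequency vector, so no further clustering is required.

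\section{Networks with known community structure}

We use the general stochastic block model. Fix $q\ge2$, positive probabilities $\pi_1,\dots,\pi_q$ with sum 1, and a symmetric $q\times q$ matrix $W$ with positive entries and distinct rows. The nodes receive independent labels $\sigma_i$ with law $\pi$. Given the labels, each pair $\{i,j\}$ is linked independently with probability $W_{\sigma_i\sigma_j}d/N$. We assume throughout that $d\to\infty$ and $d=O(\log N)$.

Put $\mu_{ab}=W_{ab}\pi_b$ and $|\mu_a|=\sum_b\mu_{ab}$. A node of community $a$ has about $d\mu_{ab}$ neighbors in community $b$. The difficulty of the problem is measured by the Chernoff--Hellinger divergence
\begin{equation}\label{CH}
I=\min_{a\ne b}\ \max_{0\le u\le1}\ \sum_c\big[(1-u)\mu_{ac}+u\mu_{bc}-\mu_{ac}^{1-u}\mu_{bc}^{u}\big]>0 .
\end{equation}
Two known limits apply to every method, local or not. If $d=\log N$ and $I<1$, exact recovery with high probability is impossible \cite{AS1}. Moreover, the expected number of misclassified nodes is at least $Ne^{-(I+o(1))d}$ \cite{YP}. We use these facts only for comparison.

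The model is \emph{symmetric} if $\pi_a=1/q$ and $W$ has one value on the diagonal and another off it. This is the large-$N$ form of the Girvan--Newman benchmark used in \cite{MAC}. In terms of the mean internal and external degrees $z_{in}=d\mu_{11}$ and $z_{out}=(q-1)d\mu_{12}$,
\[
Id=\big(\sqrt{z_{in}}-\sqrt{z_{out}/(q-1)}\big)^2 .
\]

\section{Analytical results}

With high probability (w.h.p.) means with probability tending to 1 as $N\to\infty$. Operations on real numbers have unit cost.

\begin{theorem}\label{upper}
In the general block model, w.h.p.\ there are distinct tones $f_1,\dots,f_q$ such that every node $i$ ends with tone $f_{\sigma_i}$, with at most
\[
N e^{-(I-o(1))d}
\]
exceptions. The mechanism takes $(1+o(1))\log N/\log(\alpha d)$ rounds, with messages of $O(\log N)$ bits. W.h.p.\ it performs $O(Nd(1+\alpha^2T))$ operations in total.
\end{theorem}

\begin{corollary}\label{exact}
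If $d=\log N$ and $I>1$, then w.h.p.\ the level sets of the final frequency vector are exactly the communities. With $\alpha=1/\log d$ this takes $(1+o(1))\log N/\log\log N$ rounds. With $\alpha=d^{-1/2}$ it takes $(2+o(1))\log N/\log\log N$ rounds and $O(N\log N)$ operations.
\end{corollary}

The corollary is immediate, since the bound on the number of exceptions is then below 1.

For the converse, call a procedure \emph{$R$-local} if the real number $\Omega_i$ output by node $i$ is a function of $i$, of the subgraph induced on the nodes within distance $R+1$ of $i$, and of random seeds independent of the network and its labels. This covers every procedure with $R$ rounds of communication between neighbors. It allows unlimited messages, node identifiers, shared randomness and knowledge of the model parameters.

\begin{theorem}\label{lower}
Consider a symmetric block model, a fixed $\varepsilon>0$, and an $R$-local procedure with $R\le(1-\varepsilon)\log N/\log d$. Then w.h.p., simultaneously for all disjoint intervals $K_1,\dots,K_q$ of the real line (single points included),
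\[
\frac1N\,\#\{i:\Omega_i\in K_{\sigma_i}\}\le\frac1q+o(1).
\]
\end{theorem}

In the symmetric model there is therefore a sharp transition at $\log N/\log d$ rounds. Before it, no division of the frequency axis into $q$ intervals beats random guessing. Just after it, the optimal error exponent is attained. Some symmetry assumption is needed in Theorem~\ref{lower}, because otherwise degrees alone may identify most nodes. Table~\ref{tab} compares Corollary~\ref{exact} with earlier results.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|l|l|l|l|}
\hline
Method & Communities & Recovery & Cost\\ \hline
R\"ossler \cite{MAC} & unknown & no guarantee & $O(N^2)$ operations (estimate)\\
Local \cite{BCNPT} & two, equal & most nodes & $O(\log N)$ rounds\\
Centralized \cite{WZS} & two, equal & exact if $I>1$ & $O(N\log^2N/\log\log N)$ operations\\
Centralized \cite{APY} & general, unknown & exact if $I>1$ & $O(N\log^3N)$ operations\\ \hline
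Local, $\alpha=1/\log d$ & general, unknown & exact if $I>1$ & $(1+o(1))\log N/\log\log N$ rounds\\
Local, $\alpha=d^{-1/2}$ & general, unknown & exact if $I>1$ & $O(N\log N)$ operations\\ \hline
\end{tabular}
\caption{Guarantees on block models with $d=\log N$. The last two rows are proved here.}
\label{tab}
\end{table}

In the proofs, $N$ is large, and $C,\kappa$ are positive constants that depend only on the model and may change from line to line. We write $X=O_P(r)$ if $X/r$ is bounded in probability. A set of core nodes is \emph{negligible} if its size is $O(nD^{-\kappa})$ for some $\kappa>0$. From (\ref{schedule}) and $D=O(\log N)$,
\begin{equation}\label{sizes}
T=(1+o(1))\frac{\log N}{\log D},\quad L^4=o(T),\quad \eta=N^{-1/2-o(1)},\quad \Big(\frac{L}{\sqrt D}\Big)^T\le\eta L^{-T}.
\end{equation}
In Sections 5.1--5.4 we condition on the labels and on the core. We assume, as holds w.h.p., that community $a$ has $n_a=\pi_an+O(n^{2/3})$ core nodes and $(1+o(1))\pi_aN$ peripheral nodes.

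\subsection{The synchronization transient}

\begin{lemma}\label{transient}
W.h.p.\ there are a vector $\beta^*\in\mathbb R^L$ with $\|\beta^*\|_1\le C$, numbers $g_1,\dots,g_q$, and sequences $s_i(t)$ with the following properties.
\begin{enumerate}
\item[(i)] For every core node $i$ and every $t\ge0$, $s_i(t)=\sum_j\beta^*_js_i(t+j)$.
\item[(ii)] For $i$ outside a negligible set, $|x_i(t)-s_i(t)|\le\eta$ for $T\le t<T+2L$.
\item[(iii)] For $i$ outside a negligible set, $|\sqrt n\,s_i(0)-g_{\sigma_i}|\le D^{-1/4}$.
\item[(iv)] All numbers within $2D^{-1/4}$ of $g_a$ round to the same tone $f_a$, and the tones $f_1,\dots,f_q$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Linearization.} Put $\Gamma=\operatorname{diag}(\gamma_i)$, $S=\Gamma A\Gamma/D$ and $P=\Gamma S\Gamma^{-1}$. Then $P_{ij}=A_{ij}/(k_i+D)$, so $P$ does not increase the maximum norm. For $\phi_i(t)=\theta_i(t)-\omega_0t$, Eq.~(\ref{dyn}) reads
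\[
\phi(t+1)=P\phi(t)+\Gamma\xi/N+r(t),\qquad \|r(t)\|_\infty\le\tfrac16(2\|\phi(t)\|_\infty)^3+N^{-3}.
\]
The term $N^{-3}$ allows the broadcast values $\phi_j$ to be rounded to $O(\log N)$ bits. By induction, $\|\phi(t)\|_\infty\le2t/N$ for $t\le T+2L$. Hence $\phi(t)$ differs from the solution with $r=0$ by $O(T^4N^{-3})$, and
\begin{equation}\label{lin}
\|x(t)-\Gamma S^t\xi\|_\infty=O(T^4N^{-2})\le\eta/2,\qquad t<T+2L.
\end{equation}

\emph{The spectrum.} Let $\bar\gamma_i=(1+\E k_i/D)^{-1/2}$ and $\bar\Gamma=\operatorname{diag}(\bar\gamma_i)$. The value $\bar\gamma_i$ depends only on $a=\sigma_i$. We also write it $\bar\gamma_a$, and it tends to $(1+|\mu_a|)^{-1/2}$. Let $\bar A_{ij}=W_{\sigma_i\sigma_j}d/N$, diagonal included, and $\bar S=\bar\Gamma\bar A\bar\Gamma/D$. Since $\Var k_i=O(D)$ and $|\gamma_i-\bar\gamma_i|\le|k_i-\E k_i|/D$,
\begin{equation}\label{deg}
\sum_i(k_i-\E k_i)^2=O_P(nD),\qquad \|\gamma-\bar\gamma\|_2^2=O_P(n/D).
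\end{equation}

We use the following result of Le, Levina and Vershynin \cite[Theorems 1.2 and 4.1]{LLV}. Take a graph on $n'$ nodes with independent edges of probabilities $p_{ij}$, and let $\tau$ be of the order of $\max n'p_{ij}$. Add $\tau/n'$ to every entry of the adjacency matrix. Then the normalized Laplacians of this matrix and of its expectation differ by $O_P(\tau^{-1/2})$ in operator norm.

Let $n'$ be the size of the core and $\tau=D$. The two normalized Laplacians are the identity minus $S+\gamma\gamma^\top/n'$ and, up to a diagonal term of norm $O(1/n)$, the identity minus $\bar S+\bar\gamma\bar\gamma^\top/n'$. By (\ref{deg}) the rank-one terms differ by $O_P(D^{-1/2})$. Therefore
\[
\|S-\bar S\|=O_P(D^{-1/2}).
\]

The nonzero eigenvalues of $\bar S$ are those of the $q\times q$ matrix with entries $\bar\gamma_a\bar\gamma_bW_{ab}\sqrt{n_an_b}/n$. This matrix and its limit are both congruent to $W$. So there are $q'=\operatorname{rank}W$ such eigenvalues, and they are bounded away from zero. By Weyl's inequality, w.h.p.\ $S$ has $q'$ eigenvalues $\lambda_1,\dots,\lambda_{q'}$ of modulus at least $\kappa$, and all the others have modulus at most $L/\sqrt D$. Let $\Pi$ be the spectral projector of $S$ for $\lambda_1,\dots,\lambda_{q'}$, and let $\bar\Pi$ be the orthogonal projector on the range of $\bar S$. Both have rank $q'$, so the Davis--Kahan theorem gives, in Frobenius norm,
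\begin{equation}\label{DK}
\|\Pi-\bar\Pi\|_F=O_P(D^{-1/2}).
\end{equation}

\emph{Proof of (i) and (ii).} Define $s(t)=\Gamma S^t\Pi\xi$, and define $\beta^*$ by
\[
1-\sum_j\beta_j^*z^j=\prod_{l=1}^{q'}(1-z/\lambda_l).
\]
Then $\|\beta^*\|_1\le C$. Each $s_i(t)$ is a linear combination of the $\lambda_l^t$, which gives (i). For $t\ge T$, (\ref{sizes}) yields $\|\Gamma S^t\xi-s(t)\|_2^2\le2n\eta^2L^{-2T}$. So at most $16nL^{1-2T}$ coordinates of this vector exceed $\eta/2$ in modulus at one of the $2L$ times considered. They form a negligible set, and (\ref{lin}) gives (ii).

\emph{Proof of (iii).} The range of $\bar S$ consists of vectors that are constant on communities. Hence the entries of $\bar\Pi$ are $O(1/n)$, and row $i$ of $\bar\Gamma\bar\Pi$ depends only on $a=\sigma_i$. Call this row $\rho_a$, and put $g_a=\sqrt n\,\rho_a\cdot\xi$. By (\ref{deg}) and (\ref{DK}),
\[
\|\Gamma\Pi-\bar\Gamma\bar\Pi\|_F\le\|\Pi-\bar\Pi\|_F+\Big(\sum_i(\gamma_i-\bar\gamma_i)^2\bar\Pi_{ii}\Big)^{1/2}=O_P(D^{-1/2}).
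\]
The vector $\xi$ is independent of the graph and has independent centered entries. Averaging over it gives
\[
\sum_i\big(\sqrt n\,s_i(0)-g_{\sigma_i}\big)^2=n\,\|(\Gamma\Pi-\bar\Gamma\bar\Pi)\xi\|_2^2=O_P(n/D).
\]
Thus (iii) fails for $O_P(nD^{-1/2})$ nodes, which is at most $nD^{-1/3}$ w.h.p.

\emph{Proof of (iv).} We have $(\bar\Gamma\bar\Pi)(\bar S\bar\Gamma^{-1})=\bar\Gamma^2\bar A/D$ and $\|\bar S\bar\Gamma^{-1}\|\le C$. The entries of $\bar\Gamma^2\bar A/D$ in block $(a,c)$ equal
\[
\frac1{n_c}\Big(\frac{\mu_{ac}}{1+|\mu_a|}+o(1)\Big).
\]
The rows of $\mu$ are nonzero and distinct, and the map $v\mapsto v/(1+\|v\|_1)$ is injective. It follows that $\|\rho_a\|_2\ge\kappa n^{-1/2}$, and that $\|\rho_a-\rho_b\|_2\ge\kappa n^{-1/2}$ for $a\ne b$.

So each of $g_a$ and $g_a-g_b$ is a sum of independent centered terms of size $O(n^{-1/2})$, with total variance between $\kappa$ and $C$. By the Berry--Esseen theorem, it falls in any given interval of length $\ell$ with probability $O(\ell+n^{-1/2})$. Hence w.h.p.\ $|g_a-g_b|>2/L$ for all $a\neq b$, and $|g_a|<L$ by Chebyshev's inequality. The rounding has $2L^2$ breakpoints, and $g_a$ is within $2D^{-1/4}$ of one of them with probability $O(L^2D^{-1/4})=o(1)$.
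\end{proof}

\subsection{The backward extrapolation}

The fitted vector $\hat\beta$ need not be close to $\beta^*$, since eigenvalues may nearly coincide and a mode may be invisible at a given node. The next lemma shows that the extrapolated value is accurate nevertheless.

\begin{lemma}\label{extrap}
If node $i$ satisfies (i) and (ii) of Lemma~\ref{transient}, then $\sqrt n\,|\hat s_i(0)-s_i(0)|\le L^{-T}$.
\end{lemma}

\begin{proof}
We drop the index $i$. Let $C_0\ge1$ be a constant bound for $\|\beta^*\|_1$, and put $H=C_0\sqrt{5L}$. At $\beta^*$, each residual in (\ref{fit}) is at most $(1+C_0)\eta$ in modulus. Hence $J(\hat\beta)\le J(\beta^*)\le5C_0^2\eta^2$. It follows that $\|\hat\beta\|_1\le H$, and that each residual at $\hat\beta$ is at most $H\eta$ in modulus.

Consider the defect $v(t)=s(t)-\sum_j\hat\beta_js(t+j)$. For $T\le t<T+L$,
\[
|v(t)|\le H\eta+(1+H)\eta\le3H\eta .
\]
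As a combination of shifts of $s$, the sequence $v$ obeys the true recurrence (i). Running that recurrence backward gives $|v(t)|\le3\eta H^{T-t+1}$ for $0\le t\le T$.

For $t<T$ we have
\[
s(t)-\hat s(t)=v(t)+\sum_j\hat\beta_j\,[s(t+j)-\hat s(t+j)].
\]
Let $E_t$ be the maximum of $|s-\hat s|$ over the times $t,\dots,T+L-1$. Then $E_T\le\eta$ and $E_t\le HE_{t+1}+3\eta H^{T-t+1}$. Therefore $E_0\le\eta H^T(1+3TH)$. Since $H=O(\sqrt L)$ and $L,T\to\infty$, this is at most $\eta L^T=N^{-1/2}L^{-T}$.
\end{proof}

By Lemmas~\ref{transient} and~\ref{extrap}, w.h.p.\ Step 1 gives the tone $f_{\sigma_i}$ to every core node $i$ outside a negligible set $B_0$.

\subsection{The local tables}

If a single community $a$ minimizes $|\mu_a|$, then from the end of Step 2 onward $f_a$ denotes $\star$. We call a node $i$ \emph{reliable} if its tone is $f_{\sigma_i}$, its list is $\{f_1,\dots,f_q\}$, and its table satisfies $|\hat\mu(f_a,f_b)-\mu_{ab}|\le2/L^2$ for all $a,b$.

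\begin{lemma}\label{tables}
W.h.p., the core nodes that are unreliable after Step 2 form a negligible set.
\end{lemma}

\begin{proof}
For a set $B$ of core nodes, let $B'$ consist of $B$ and the core nodes with more than $D/L^2$ neighbors in $B$. By (\ref{deg}), $\sum_ik_i^2=O(nD^2)$ w.h.p. The Cauchy--Schwarz inequality then gives, for every $B$,
\[
|B'|\le|B|+\frac{L^2}{D}\sum_{j\in B}k_j\le|B|+CL^2\sqrt{n|B|}.
\]
So $B'$ is negligible whenever $B$ is.

Call a core node $j$ irregular if, for some $b$, its number of core neighbors in community $b$ differs from $D\mu_{\sigma_jb}$ by more than $D/L^2$. By Chebyshev's inequality this has probability $O(L^4/D)$, so w.h.p.\ the irregular nodes form a negligible set. Let $B_1$ be its union with $B_0'$.

Before the renaming, a node $j\notin B_1$ has $|h_j(f_b)-D\mu_{\sigma_jb}|\le2D/L^2$ for all $b$, and $h_j(f)\le D/L^2$ for every other tone. Its list is therefore $\{f_1,\dots,f_q\}$. A node $i\notin B_1'$ has at least $\kappa D$ core neighbors with tone $f_a$. All but $D/L^2$ of them lie outside $B_1$, and so belong to community $a$ and have accurate counts. The entries of its table are thus within $2/L^2$ of the $\mu_{ab}$.

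Its row sums are within $2q/L^2=o(1/L)$ of the constants $|\mu_a|$. So it renames a tone exactly when a single community minimizes $|\mu_a|$, and it then renames the tone of that community. Every core node outside the negligible set $B_1'$ is therefore reliable.
\end{proof}

\subsection{The two sweeps}

For a vector of counts $Y=(Y_1,\dots,Y_q)$ and a scale $m\in\{D,d\}$, put
\[
\Lambda_{ab}(Y)=\sum_cY_c\log\frac{\mu_{ac}}{\mu_{bc}}-m\,(|\mu_a|-|\mu_b|).
\]
We call $Y$ \emph{typical for $a$} if $\sum_cY_c\le Lm$ and $\Lambda_{ab}(Y)\ge mL^{-1/4}$ for all $b\ne a$. We shall use the standard bound
\begin{equation}\label{tail}
\Prob(Z\ge z)\le(e\,\E Z/z)^z,\qquad z>0,
\end{equation}
for a sum $Z$ of independent indicators.

\begin{lemma}\label{sweep}
(a) If the $Y_c$ are independent binomial variables with means $(1+o(1))m\mu_{ac}$, then $Y$ fails to be typical for $a$ with probability at most $e^{-(I-o(1))m}$.

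(b) Let a node of community $a$ perform a sweep at scale $m$. Suppose that, after setting aside at most one informant, the numbers $Y_c$ of its informants in each community are typical for $a$, and at most $m/\sqrt L$ of these informants are unreliable. Then the node takes the tone $f_a$. If it has more than $3m/\sqrt L$ informants, it becomes reliable.
\end{lemma}

\begin{proof}
(a) A binomial variable satisfies $\E z^{Y_c}\le\exp((z-1)\E Y_c)$ for $z>0$. For $0\le u\le1$ this gives
\[
\E e^{-u\Lambda_{ab}(Y)}\le\exp\Big(-m\sum_c\big[(1-u)\mu_{ac}+u\mu_{bc}-\mu_{ac}^{1-u}\mu_{bc}^u\big]+o(m)\Big).
\]
With the best $u$, Markov's inequality yields $\Prob(\Lambda_{ab}<mL^{-1/4})\le e^{-(I-o(1))m}$. By (\ref{tail}), $\Prob(\sum_cY_c>Lm)\le(C/L)^{Lm}$, which is smaller.

(b) Suppose first that there are at most $3m/\sqrt L$ informants. Then $\Lambda_{ab}(Y)=m(|\mu_b|-|\mu_a|)+O(m/\sqrt L)$. Typicality forces $|\mu_b|>|\mu_a|$ for all $b\ne a$. So $f_a=\star$, which is the tone taken.

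Otherwise the reliable informants are a strict majority, because at most $m/\sqrt L+1$ informants are unreliable. The node adopts the correct list, and each median is within $2/L^2$ of the corresponding entry of $\mu$. Also $h(f_c)=Y_c+O(m/\sqrt L)$ and $\sum_cY_c\le Lm$. The score (\ref{score}) of $f_b$ is therefore
\[
\sum_c\big[Y_c\log\mu_{bc}-m\mu_{bc}\big]+O(m/\sqrt L).
\]
By typicality, $f_a$ is the only maximizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Condition also on $\xi$ and on the edges inside the core, and assume the conclusion of Lemma~\ref{tables}. The tones $f_a$ and the reliable core nodes are now fixed. The edges with a peripheral endpoint have not been used, and remain independent.

Fix a node $i$. Call a peripheral node $j\ne i$ \emph{safe} if its core neighbors other than $i$ satisfy three conditions:
\begin{itemize}
\item[-] their community counts are typical for $\sigma_j$ at scale $D$;
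\item[-] there are more than $3D/\sqrt L$ of them;
\item[-] at most $D/\sqrt L$ of them are unreliable.
\end{itemize}
Each condition fails with probability at most $e^{-\kappa D}$. For the first this is Lemma~\ref{sweep}(a), and for the second it is the Chernoff bound. For the third, the expected number of unreliable core neighbors is $O(D^{1-\kappa})$, and (\ref{tail}) gives the bound $(C\sqrt LD^{-\kappa})^{D/\sqrt L}\le e^{-D}$. By Lemma~\ref{sweep}(b), with $i$ set aside if necessary, every safe node is reliable after the first sweep.

The safety of $j$ depends only on the edges from $j$ to core nodes other than $i$. So the events that $j$ is both unsafe and adjacent to $i$ are independent for different $j$, and their probabilities add up to $O(de^{-\kappa D})$. By (\ref{tail}), node $i$ has more than $d/\sqrt L$ unsafe neighbors with probability at most
\[
\big(C\sqrt L\,e^{-\kappa D}\big)^{d/\sqrt L}\le e^{-Id},
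\]
because $D/\sqrt L\to\infty$. Since $\alpha\to0$, Lemma~\ref{sweep}(a) applies with $m=d$ to the community counts of the peripheral neighbors of $i$. By Lemma~\ref{sweep}(b), node $i$ ends with a tone other than $f_{\sigma_i}$ with probability at most $e^{-(I-o(1))d}$, uniformly in $i$. By Markov's inequality, the number of such nodes is at most $dNe^{-(I-o(1))d}$ with probability at least $1-1/d$. The factor $d$ is absorbed in the $o(1)$.

The synchronization takes $T+2L$ rounds. There are $O(L^2)$ tones, so all other information can be sent in $O(L^4)$ rounds. Tones and table entries are encoded by integers of $O(\log N)$ bits. By (\ref{sizes}), the total is $(1+o(1))\log N/\log D$ rounds.

W.h.p.\ the core has $O(nD)$ edges. Step 1 costs $O(L^3+LT)$ operations per core node, and Step 2 costs $O(L^2)$ per core node and core edge. Together with the synchronization, this makes $O(nDT)=O(\alpha^2NdT)$ operations. Majorities and medians can be found in linear time, so a sweep costs $O(1)$ per reliable informant and $O(L^4)$ per unreliable one. By the estimates above, the expected number of pairs formed by a node and an unreliable informant is $O(NdD^{-\kappa})$. As $G$ has $O(Nd)$ edges w.h.p., the sweeps cost $O(Nd)$ w.h.p.
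\end{proof}

\subsection{The minimal number of rounds}

For $R$ close to $\log N/\log d$, the neighborhoods of two typical nodes have many nodes in common, and their outputs are not independent. We shall use only the fact that each edge is seen by a small fraction of the nodes.

A \emph{decision tree} computes a function by reading variables one at a time, choosing the next variable from the values already seen. The first half of the next proof is the level-one case of the revealment inequality of Schramm and Steif \cite{SS}; see also \cite{OS}. Related concentration bounds, which depend on the depth of the trees, appear in \cite{BIL,AGMRS}. Our trees are very deep, so we need a bound that does not involve the depth.

\begin{lemma}\label{forest}
Let $X=(X_1,\dots,X_M)$ have independent coordinates. Let $F_1,\dots,F_N$ be functions of $X$ with values in $[-1,1]$, each computed by a decision tree. Let $\Delta(X)$ be the maximum, over $l$, of the fraction of the trees that read $X_l$ on input $X$. Then $F=N^{-1}\sum_iF_i$ satisfies
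\[
\Var F\le(1+\log M)\,\E\Delta(X).
\]
\end{lemma}

\begin{proof}
Put $\psi_l=\E[F\mid X_l]-\E F$ and $V=\sum_l\E\psi_l^2=\sum_l\E[F\psi_l]$. Let $\chi_{il}$ be the indicator that tree $i$ reads $X_l$. Neither $\chi_{il}$ nor $F_i(1-\chi_{il})$ depends on $X_l$. Hence $\E[F_i\psi_l]=\E[F_i\chi_{il}\psi_l]$. Taken in the order in which tree $i$ reads the variables, the terms of $\sum_l\chi_{il}\psi_l$ are martingale differences. The second moment of this sum is thus $\sum_l\E\chi_{il}\,\E\psi_l^2$. By the Cauchy--Schwarz inequality,
\[
V=\frac1N\sum_i\E\Big[F_i\sum_l\chi_{il}\psi_l\Big]\le\Big(\sum_l\E\psi_l^2\cdot\frac1N\sum_i\E\chi_{il}\Big)^{1/2}\le(V\,\E\Delta)^{1/2}.
\]
So $V\le\E\Delta$.

Now fix the values $X_Q$ of the variables in a set $Q$. The trees become decision trees in the other variables, which are still independent. The bound just proved gives
\[
\sum_{l\notin Q}\Var\big(\E[F\mid X_Q,X_l]\ \big|\ X_Q\big)\le\E[\Delta\mid X_Q].
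\]
Reveal the variables in a uniformly random order, independent of $X$, and consider the martingale of conditional expectations of $F$. When $j$ variables remain, the next one is uniform among them. The next increment therefore has second moment at most $\E\Delta/j$. Summing over $j=1,\dots,M$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Fix the random seeds. All the bounds below are uniform in them. Generate $G$ from the labels and from independent uniform variables $U_{jk}\in[0,1]$, one for each pair, linking $j$ and $k$ if $U_{jk}\le W_{\sigma_j\sigma_k}d/N$. This uses $M\le N^2$ independent variables. Let $W_*$ be the largest entry of $W$, and let $G^+\supseteq G$ be the graph of the pairs with $U_{jk}\le W_*d/N$. Let $\mathcal B_i$ be the ball of radius $R+1$ around $i$ in $G^+$.

The pair $(\sigma_i,\Omega_i)$ is computed by a decision tree that explores $\mathcal B_i$ breadth first, reading $\sigma_j$ and all the $U_{jk}$ for each $j\in\mathcal B_i$. Tree $i$ reads $\sigma_j$ only if $i\in\mathcal B_j$, and it reads $U_{jk}$ only if $i\in\mathcal B_j\cup\mathcal B_k$. Hence $\Delta\le2\max_j|\mathcal B_j|/N$.

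Fix an integer $p>3/\varepsilon$, and let $Z_r$ be the number of nodes at distance $r$ from $j$ in $G^+$. Given the first $r$ layers, $Z_{r+1}$ is dominated by a sum of $Z_r$ binomial variables with parameters $N$ and $W_*d/N$. Since $d\to\infty$, each of them has $p$-norm at most $2W_*d$. Minkowski's inequality and induction give $\|Z_r\|_p\le(2W_*d)^r$. Therefore
\[
\E\max_j|\mathcal B_j|\le\Big(\sum_j\E|\mathcal B_j|^p\Big)^{1/p}\le2N^{1/p}(2W_*d)^{R+1}\le N^{1-2\varepsilon/3+o(1)}.
\]
For an interval $K$, put $\nu_a(K)=N^{-1}\#\{i:\sigma_i=a,\ \Omega_i\in K\}$. Lemma~\ref{forest} now gives $\Var\nu_a(K)\le N^{-\varepsilon/2}$, uniformly in $a$ and $K$.

Permuting the names of the communities preserves the joint law of the labels and the graph. So each $\sigma_i$ is uniform given $G$, and $\E\nu_a(K)=\nu(K)/q$, where $\nu$ is the law of the output of a uniformly chosen node.

Fix an integer $\ell$. Apply Chebyshev's inequality to the open and closed half-lines that end at the quantiles of $\nu$ of orders $1/\ell,\dots,(\ell-1)/\ell$, and to the whole line. By monotonicity, w.h.p.\ $|\nu_a(K)-\nu(K)/q|\le2/\ell$ for all $a$ and all half-lines $K$. Since $\ell$ is arbitrary, the supremum of $|\nu_a(K)-\nu(K)/q|$ over all intervals tends to zero in probability. For disjoint intervals $K_1,\dots,K_q$ we conclude that
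\[
\sum_a\nu_a(K_a)\le\frac1q\sum_a\nu(K_a)+o(1)\le\frac1q+o(1).\qedhere
\]
\end{proof}

\section{Conclusions}

A frequency vector produced by local interactions alone can reveal the communities of a general block model with the optimal error exponent, without knowledge of their number, sizes or link probabilities. The time required is $(1+o(1))\log N/\log d$ rounds, and on symmetric models no local procedure gets beyond random guessing in a fixed fraction of that time less. With a smaller core, the same mechanism reaches the exact recovery threshold at a cost linear in the number of edges.

The results are asymptotic. The schedule (\ref{schedule}) was chosen to keep the proofs short and is meaningful only for very large networks. We report no simulations, and we make no claim about the small empirical networks or the R\"ossler scheme of \cite{MAC}. Unlike the averaging dynamics of \cite{BCNPT}, our mechanism uses a clock and the size of the network. The optimal number of rounds and the linear cost come from two different values of $\alpha$, and we do not know whether one procedure can achieve both.

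\end{document}
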